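\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\ii}{\mathrm i}
\newcommand{\tb}{\tilde\beta_n}

\begin{document}

\begin{center}
{\large\bf Exact Roots and Limit Cycles of the Buckley--James and GEE\\
Iterations for Accelerated Failure Time Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
The Buckley--James estimator and its generalized estimating equation version for clustered failure times are computed by an iteration that often fails to settle. We give a large sample theory of this failure. On the scale $n^{-2}$ around the estimate, the estimating function converges to a piecewise affine random field with jumps on Poisson hyperplanes. The number of exact roots near the true coefficient has a limit law whose mean is an explicit ratio of determinants. Under working independence the ratio is less than one, so no sample size and no consistent initial estimator can ensure convergence. In a standard design with $p$ covariates, the limiting probability that such a root exists is at most $(2/e)^p$, with equality in the two-sample problem. Under a stability condition, the iterates reach a region of diameter $O_p(n^{-2})$ in $O(\log n)$ steps and converge to a cycle of stochastically bounded length. Hence $n^{-2}$ is the sharp threshold for the stopping tolerance. The results concern the algorithm without smoothing or tail truncation, and the working covariance may be updated at every step.
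\end{quotation}

\section{Introduction}

Failure times often come in clusters, such as the two eyes of a patient or several endpoints of one trial participant. The accelerated failure time (AFT) model regresses their logarithms on covariates and leaves the error distribution unspecified. Its least squares estimator is due to Buckley and James (1979). One imputes the censored responses from the Kaplan--Meier estimator of the current residuals, refits the regression, and repeats. Jin, Lin and Ying (2006) started this iteration from a rank estimator. Chiou, Kim and Yan (2012) added a working covariance matrix in the manner of generalized estimating equations (GEE; Liang and Zeger, 1986). They iterate to convergence and rely on a consistent initial estimator to avoid convergence problems.

Whether the iteration converges has been in question from the start. The estimating function is discontinuous and need not have a root. Buckley and James (1979) observed oscillation and suggested averaging the values visited; see also Miller and Halpern (1982) and Currie (1996). James and Smith (1984) replaced roots by zero crossings, Yu and Wong (2002) showed how to list all solutions for a given data set, and Wang, Zhao and Fu (2016) smoothed the equation. Lack of smoothness is still named as a main difficulty of the model (Satten et al., 2026).

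The large sample theory does not address this question. Ritov (1990) and Lai and Ying (1991) proved asymptotic linearity for versions of the estimating function that are modified in the tail. Their remainder terms are much larger than the jumps, so they cannot tell a root from a gap. Jin, Lin and Ying (2006) obtained the expansion of the $m$th iterate for fixed $m$, including the matrix that governs its first-order contraction. The theorems of Chiou, Kim and Yan (2012) are also for fixed $m$. To our knowledge, it has remained open whether oscillation disappears in large samples, how large it is, and whether the iterates become periodic.

We answer these questions for any fixed number of covariates and any fixed cluster size. The estimating function has two slopes. One, $A_0$, is its derivative between jumps. The other, $A$, includes the accumulated jumps and is the slope in the classical theory. The number of exact roots converges in law to a variable with mean $|\det A_0|/|\det A|$. For the Buckley--James estimator this ratio is always below one, so oscillation persists as $n\to\infty$. When the iteration is stable, the oscillation has exact order $n^{-2}$ and is asymptotically periodic.

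The proofs use the Kac--Rice method of counting roots (Aza\"{\i}s and Wschebor, 2009), the Poisson limit for close pairs of Silverman and Brown (1978), and the rank form of the estimating function found by Ritov (1990). The main obstacle is to locate a root to accuracy $n^{-2}$ when its standard error is $n^{-1/2}$. We overcome it by conditioning on the residuals, which makes the estimating function exactly linear in the covariates. For periodicity we follow a strategy from the theory of piecewise contractions: count itineraries through their multiplicity (Kruglikov and Rypdal, 2006), then show that the attractor typically misses the discontinuities (Catsigeras et al., 2016; Nogueira, Pires and Rosales, 2018; Gaiv\~ao and Pires, 2024). We prove the version needed here.

Section~2 sets out the model and the iteration. Section~3 states the main results. Section~4 evaluates them in closed form for a standard design, and Section~5 applies them to stopping rules and the two-sample problem. Section~6 discusses their scope. Conditions and proofs are in the Appendix.

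\section{The Model and the Least Squares Iteration}

For cluster $i=1,\dots,n$, let $T_i$ and $C_i$ be the $K$-vectors of log failure and log censoring times. Let $X_i$ be a $K\times p$ covariate matrix with rows $X_{ik}^\top$. The model is
\[
T_i=X_i\beta_0+\epsilon_i ,
\]
where $\epsilon_i$ is independent of $(X_i,C_i)$ and absorbs the intercepts. We observe $X_i$, $Y_{ik}=\min(T_{ik},C_{ik})$ and $\Delta_{ik}=I(T_{ik}\le C_{ik})$. Censoring may depend on the covariates and may be shared within a cluster.

Put $e_{ik}(b)=Y_{ik}-X_{ik}^\top b$, and let $\hat F_{k,b}$ be the Kaplan--Meier estimator from the residuals of margin $k$. As usual, failures precede censorings at ties and any leftover mass goes to the largest residual. The \emph{imputation law} of an observation is the point mass at $e_{ik}(b)$ if it is a failure or the largest residual. Otherwise it is $\hat F_{k,b}$ conditioned to exceed $e_{ik}(b)$. Its mean is $\hat e_{ik}(b)$, and $\hat e_i(b)$ is the vector of these means.

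Let $m_n(b)$ collect the averages over $i$ of $\hat e_{ik}(b)$, of $\hat e_{ik}(b)\hat e_{ik'}(b)$, and of the second moments of the imputation laws. The inverse working covariance is $W_n(b)=g\{m_n(b)\}$ for a given function $g$. This includes fixed matrices and moment estimators of the exchangeable, autoregressive and unstructured forms. Define
\[
U_n(b)=\sum_{i=1}^n (X_i-\bar X)^\top W_n(b)\,\hat e_i(b),\qquad
\Sigma_n(b)=\frac1n\sum_{i=1}^n (X_i-\bar X)^\top W_n(b)(X_i-\bar X).
\]
For a step size $\gamma\in(0,1]$, the iteration is
\begin{equation}\label{iter}
b^{(m+1)}=L_n(b^{(m)}),\qquad L_n(b)=b+\gamma\{n\Sigma_n(b)\}^{-1}U_n(b).
\end{equation}
With $\gamma=1$ this is the procedure of Chiou, Kim and Yan (2012) for margin-specific error distributions. If also $K=1$, it is the Buckley--James algorithm. Its fixed points are the exact roots of $U_n$.

\section{Convergence of the GEE Iteration}

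We drop the index $i$ for a generic cluster. Let $F_k$, $S_k$, $f_k$ and $\lambda_k$ be the distribution, survival, density and hazard functions of $\epsilon_k$. Put $c_k=C_k-X_k^\top\beta_0$ and $G_k(t)=P(c_k\ge t)$, and let $\tau_k$ be the upper endpoint of $c_k$. Let $W$ be the limit of $W_n(\beta_0)$ and $Z_k^\top$ the $k$th row of $WX$. For $t<\tau_k$ define
\[
r_k(t)=\int_t^{\tau_k}\frac{S_k(s)}{S_k(t)}\dif s,\qquad
\bar x_k(t)=E(X_k\mid c_k\ge t),\qquad \bar z_k(t)=E(Z_k\mid c_k\ge t).
\]
With $H_k=\{Z_k-\bar z_k(c_k)\}\{X_k-\bar x_k(c_k)\}^\top$, set
\begin{equation}\label{mats}
\Sigma=\sum_k E(H_k),\quad A_0=\sum_k E\{F_k(c_k)H_k\},\quad
A=A_0+\sum_k E\{r_k(c_k)f_k(c_k)H_k\}.
\end{equation}
Here $\Sigma$ is the limit of $\Sigma_n(\beta_0)$. Let $\Phi$ be the covariance matrix of
\[
\psi=-\sum_k\int r_k(t)\{Z_k-\bar z_k(t)\}\,\dif M_k(t),
\]
where $M_k$ is the counting process martingale of the true residual in margin $k$.

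We next describe the limit. The function $U_n$ jumps when a censored residual passes an uncensored one. There are of order $n^2$ such pairs, and a typical jump is about $j_k/n$, where
\[
j_k=\frac{r_k(c_k)\{Z_k-\bar z_k(c_k)\}}{S_k(c_k)G_k(c_k)}
\]
is evaluated at the censored observation. With primes denoting an independent cluster, define a finite measure on $\R^p\times\R^p$ by
\[
\nu(\cdot)=\sum_k E\big[S_k(c_k)f_k(c_k)\,I\{c_k'>c_k,\ (X_k'-X_k,\,j_k)\in\cdot\}\big].
\]
Let $\Pi$ be a Poisson process of points $(s,a,j)$ with intensity $\dif s\,\nu(\dif a,\dif j)$, $s\in\R$, and put
\begin{equation}\label{field}
\xi_\Pi(u)=-A_0u+\sum_{(s,a,j)\in\Pi} j\,\{I(a^\top u\ge s)-I(0\ge s)\},\qquad u\in\R^p .
\end{equation}
This field has stationary increments, since the map $s\mapsto s-a^\top u$ preserves the intensity. Its mean is $-Au$. With $\phi$ the standard normal density on $\R^p$, define
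\begin{equation}\label{Q}
\Q(\dif y,\dif\Pi)=\frac{\phi(y)\,\dif y\,P(\dif\Pi)}{|\det A|\,\mathcal I(y,\Pi)},
\qquad \mathcal I(y,\Pi)=\int\phi\{y+\xi_\Pi(u)\}\dif u .
\end{equation}
Convergence of point configurations will mean weak convergence on the strips $|s|\le R$, for almost every $R$.

Since a root may not exist, we need another center. Let $B=\{b:|b-\beta_0|\le\delta\}$. Draw $\tb$ from the density on $B$ proportional to $\phi\{nU_n(b)\}$, and put
\[
w_n(u)=nU_n(\tb+n^{-2}u).
\]
The point $\tb$ serves only to describe the results and is never computed.

\begin{thm}\label{t1}
Under conditions A1--A5 in the Appendix, $\Q$ is a probability measure. For every $\eta>0$ and all sufficiently small $\delta>0$, the following hold.
\begin{enumerate}[(a)]
\item $n^{1/2}(\tb-\beta_0)$ converges in law to $N(0,A^{-1}\Phi A^{-\top})$.
\item There are point processes $\Pi_n$ such that $(w_n(0),\Pi_n)$ converges in law to $\Q$, independently of the limit in (a), and for every $R$
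\[
\sup_{|u|\le R}|w_n(u)-w_n(0)-\xi_{\Pi_n}(u)|=o_p(1).
\]
\item $|w_n(u)+Au|\le\eta|u|+O_p(1)$, uniformly over $u$ with $\tb+n^{-2}u\in B$.
\end{enumerate}
\end{thm}

Part (a) is the familiar normal limit. Parts (b) and (c) describe the finer structure that decides convergence. Let $\cN_n$ be the number of exact roots of $U_n$ in $B$. Let $\cN$ be the number of zeros of $y+\xi_\Pi$ when $(y,\Pi)$ has law $\Q$.

\begin{thm}\label{t2}
Under conditions A1--A5 and for sufficiently small $\delta$, $\cN_n$ converges in law to $\cN$, and
\[
E(\cN)=\frac{|\det A_0|}{|\det A|}.
\]
If $W$ is diagonal, and in particular if $K=1$, then A5 holds automatically and
\[
0<\lim_{n\to\infty}P(U_n\text{ has a root in }B)\le\frac{\det A_0}{\det A}<1 .
\]
\end{thm}

The next theorem says what the iteration does, whether or not a root exists.

\begin{thm}\label{t3}
Assume A1--A4, and suppose that $I-\gamma\Sigma^{-1}A$ and $I-\gamma\Sigma^{-1}A_0$ have spectral radius less than one. For sufficiently small $\delta$ there is $\delta'>0$ with the following property. For every $\varepsilon>0$ there is $R<\infty$ such that, for large $n$, with probability at least $1-\varepsilon$ and simultaneously for all starting values with $|b^{(0)}-\beta_0|\le\delta'$:
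\begin{enumerate}[(a)]
\item the iterates stay in $B$, and $|b^{(m)}-\tb|\le Rn^{-2}$ for all $m\ge R\log n$;
\item the iterates converge geometrically to a periodic orbit of $L_n$;
\item these periodic orbits have at most $R$ points in total, and any two of the points are at least $n^{-2}/R$ apart.
\end{enumerate}
If $W$ is diagonal, the spectral condition holds for all small $\gamma$. It then holds for $\gamma=1$ as well when the hazards $\lambda_k$ are nondecreasing, as they are for log-concave errors.
\end{thm}

\section{Numerical Illustration}

Suppose that $\beta_0=0$, that $C$ is independent of $X$, and that the margins have a common error law and a common censoring law. For every working structure, (\ref{mats}) gives $A_0=\pi_0\Sigma$ and $A=(\pi_0+\pi_1)\Sigma$, where $\pi_0=P(\Delta_k=1)$ and $\pi_1=E\{r_k(c_k)f_k(c_k)\}$. Thus
\[
E(\cN)=\Big(\frac{\pi_0}{\pi_0+\pi_1}\Big)^p ,
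\]
whatever the covariate distribution. The limiting probability of a root decays at least geometrically in the number of covariates.

Let the failure times be standard exponential and the censoring times uniform on $(0,t_*)$, both on the original time scale. Direct integration gives
\[
\pi_0=1-\frac{1-e^{-t_*}}{t_*},\qquad
\pi_1=\frac1{t_*}\int_0^{t_*}x\int_x^{t_*}\frac{e^{-z}}{z}\,\dif z\,\dif x=\frac{1-(1+t_*)e^{-t_*}}{2t_*}.
\]
At $t_*=1$ we obtain $E(\cN)=(2/e)^p$. Table~\ref{tab} lists further values. With ten covariates and 43\% censoring, more than 90\% of large samples have no root near $\beta_0$.

\begin{table}[htb]
\centering
\caption{Values of $E(\cN)$, computed from the formulas above. Each is an upper bound for the limiting probability that an exact root exists in $B$.}\label{tab}
\begin{tabular}{cccccc}
\toprule
$t_*$ & Censoring & $p=1$ & $p=5$ & $p=10$ & $p=20$\\
\midrule
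4 & 25\% & 0.869 & 0.496 & 0.246 & 0.061\\
2 & 43\% & 0.793 & 0.313 & 0.098 & 0.010\\
1 & 63\% & 0.736 & 0.216 & 0.046 & 0.002\\
\bottomrule
\end{tabular}
\end{table}

\section{Application}

The first application is the choice of a stopping rule. Start (\ref{iter}) at any consistent estimator and stop at the first $m$ with $|b^{(m+1)}-b^{(m)}|\le t_n$.

\begin{cor}\label{c1}
Assume the conditions of Theorem~\ref{t3}. If $n^2t_n\to\infty$ and $n^{1/2}t_n\to0$, the algorithm stops after $O_p(\log n)$ steps, and its output has the normal limit in Theorem~\ref{t1}(a). If $n^2t_n\to0$, then
\[
\liminf_{n\to\infty}P(\text{the algorithm never stops})\ge \Q(\cN=0)\ge1-|\det A_0|/|\det A| .
\]
\end{cor}

A tolerance such as $n^{-1}$ is therefore asymptotically valid. Averaging over the cycle is also valid, but it changes the estimate by only $O_p(n^{-2})$.

The second application is the comparison of two groups, where the bound in Theorem~\ref{t2} is attained.

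\begin{cor}\label{c2}
Assume A1--A3 with $K=p=1$, $X\in\{0,1\}$, $W_n=1$ and $\gamma=1$. Then $\cN$ is Bernoulli with success probability $A_0/A$. For each $q\ge2$, the probability that $L_n$ has an attracting cycle of exact period $q$ in $B$ has a positive lower limit.
\end{cor}

\section{Discussion}

Some stability condition is needed in Theorem~\ref{t3}. If $p=1$ and $\gamma A>2\Sigma$, Theorem~\ref{t1}(c) shows that a starting value at distance much greater than $n^{-2}$ from $\tb$ is driven out of $B$. Under working independence a smaller step removes this instability. It cannot remove the small cycles, because the absence of a root does not depend on $\gamma$.

Our results concern a fixed neighborhood of $\beta_0$ and say nothing about distant roots. They give the limiting probability that a fixed point exists there. This is only an upper bound for the probability of convergence from a particular start, since we have not excluded cycles that coexist with a fixed point. We have not treated Kaplan--Meier estimators pooled across margins, unbounded follow-up, or censoring laws with atoms. With atoms many jumps can coincide, and we expect a different scale.

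\appendix
\section{Proofs}

We use the following conditions.
\begin{enumerate}[{A}1:]
\item The clusters are independent and identically distributed, and $\epsilon$ is independent of $(X,C)$. The matrix $X$ is bounded, and $Xv$ is not almost surely constant for any $v\ne0$.
\item Each $C_k$ is bounded above. Its conditional density given $X$ exists and is bounded by a constant.
\item The vector $\epsilon$ has a positive continuous density, and its one- and two-dimensional marginal densities are bounded. Each $f_k$ is continuously differentiable, with $f_k'(t)=O(e^{\theta t})$ as $t\to-\infty$ for some $\theta>0$.
\item The function $g$ is measurable with symmetric values. It is continuously differentiable near the probability limit $m_0$ of $m_n(\beta_0)$, and $W=g(m_0)$ is positive definite.
\item The matrices $A_0$ and $A$ are nonsingular.
\end{enumerate}
The limit $m_0$ exists by Lemma~\ref{l2}. Condition A3 allows normal, logistic and extreme value margins. It implies $f_k(t)=O(e^{\theta t})$ as $t\to-\infty$, and $S_k(\tau_k)>0$.

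Rescale so that $|X_{ik}|\le1$. The sign $\lesssim$ denotes inequality up to a constant free of $n$, and $\kappa$ denotes small positive constants. Put
\[
\rho_n=n^{-1/2}\log^4n,\qquad B_n=\{b:|b-\beta_0|\le\rho_n\}.
\]
When working in one margin, we drop $k$ and write $x_i$ for $X_{ik}$. The function $U_n$ is a combination, with the entries of $W_n(b)$ as coefficients, of terms
\[
\cU(b)=\sum_i(Z_i-\bar Z)\hat e_i(b),
\]
in which $Z_i$ is a row of $X_i$. All formulas for $\cU$ are linear in $Z$. Combining them with the entries of $W$ produces the vectors $Z_k$ of Section~3.

Let $\Gamma(t)=E[\{Z-\bar z(t)\}\{x-\bar x(t)\}^\top I(c\ge t)]$. Differentiating the equivalent expression $E\{Zx^\top I(c\ge t)\}-G\bar z\bar x^\top$ gives
\begin{equation}\label{gam}
-\dif\Gamma(t)=E\{H\,I(c\in\dif t)\}.
\end{equation}
In particular $E(H)=\mathrm{Cov}(Z,x)$, which identifies $\Sigma$ as the limit of $\Sigma_n(\beta_0)$.

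We need our estimates to survive conditioning on $U_n(b)$ being nearly zero. Split the clusters into three blocks of nearly equal size. Call a sequence of laws $P_n\ll P$ for the sample \emph{admissible} if, for each block, the law of the clusters outside that block has a $P$-density bounded uniformly in $n$. The law $P$ is itself admissible.

A sum over clusters is the total of three block sums. A sum over pairs of clusters equals the three sums over pairs outside a block minus the three sums over pairs inside a block. Each of these pieces omits a whole block. Hence a bound in $P$-probability for the supremum of a family of single or double sums, if valid for every subsample, also holds under admissible laws. Lemmas~\ref{l2} and~\ref{l3} use randomness only through such bounds, for centered or nonnegative sums. We therefore verify the bounds under $P$.

\subsection{Slopes and Jumps}

Label the observations of a margin so that $e_1\le\dots\le e_n$, with ties in any order, and compute all Kaplan--Meier quantities from this order. Thus $n_m=n-m+1$, $\hat S_m=\prod_{l\le m}(1-\Delta_l/n_l)$ for $m<n$, and $\hat S_n=0$. Let $\bar Z_m$ be the average of $Z_m,\dots,Z_n$ and $D_m=\Delta_m(Z_m-\bar Z_m)$. Put $\hat r_n=0$, $Q_0=0$ and, for $1\le m<n$,
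\[
\hat r_m=\sum_{l=m}^{n-1}\frac{\hat S_l}{\hat S_m}(e_{l+1}-e_l),\qquad
Q_m=-\sum_{l\le m}\frac{\hat S_m}{\hat S_l}D_l .
\]
Then $\hat e_m=e_m+(1-\Delta_m)\hat r_m$.

\begin{lem}\label{l1}
We have
\begin{equation}\label{rank}
\cU=\sum_{m<n}Q_m(e_{m+1}-e_m)=-\sum_mD_m\hat r_m .
\end{equation}
Exchanging adjacent tied observations of the same status changes no imputation law. Suppose that a censored observation in position $m$ is exchanged with a tied failure in position $m+1$, and put $N=n_m$. Then $\cU$ changes by
\begin{equation}\label{jump}
\frac{\hat r_{m+1}}{N-1}\Big(Z_m-\bar Z_m+\frac{Q_{m-1}}{N}\Big).
\end{equation}
In total variation, the imputation law of that censored observation changes by at most $1/(N-1)$, and every other one by at most $1/\{N(N-1)\}$.
\end{lem}

\begin{proof}
We may take $\sum_iZ_i=0$. Summation by parts gives the first equality with $Q_m$ replaced by $\sum_{l>m}Z_l+\sum_{l\le m}(1-\Delta_l)Z_l\hat S_m/\hat S_l$. Both sequences start at zero and satisfy $Q_m=(1-\Delta_m/n_m)Q_{m-1}-D_m$, so they agree. Interchanging sums gives the second equality.

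An exchange within one status leaves the Kaplan--Meier factors unchanged. In the other exchange, the risk set of the failure gains the censored observation. Its average changes by $(Z_m-\bar Z_m)/(N-1)$, and its Kaplan--Meier factor rises from $1-1/(N-1)$ to $1-1/N$. Substitution in (\ref{rank}) gives (\ref{jump}). The same two factors give the total variation bounds.
\end{proof}

Call a quantity \emph{small} if, uniformly near $\beta_0$, it is bounded by $\omega(|b-\beta_0|)+o_p(1)$, where $\omega$ is nonrandom and $\omega(0+)=0$.

\begin{lem}\label{l2}
Assume A1--A4 and fix $t_1<\tau$. The following hold under admissible laws, uniformly over the ways of breaking ties.
\begin{enumerate}[(a)]
\item Uniformly over $e_m\le t_1$, the differences $n_m/n-(SG)(e_m)$, $\bar Z_m-\bar z(e_m)$, $\hat S_m-S(e_m)$ and $\hat r_m-r(e_m)$ are small. So is $m_n(b)-m_0$ for a constant $m_0$.
\item $U_n(b)=-n(A+\text{small})(b-\beta_0)+O_p(n^{1/2}\log^3n)$, uniformly near $\beta_0$.
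\item On $B_n$, the derivative of $U_n$ with the orders held fixed is uniformly $-nA_0+o_p(n)$.
\item Let $J$ be the change in $U_n$ when, at a point of $B_n$, a censored observation $i$ moves above a tied failure $l$. With probability tending to one, all such exchanges satisfy
\begin{equation}\label{jb}
|J|\lesssim(1+|\epsilon_l|)/N+n^{0.51}/N^2 .
\end{equation}
Uniformly over those with $c_i\le t_1$, we have $nJ=j_i+(1+|\epsilon_l|)\,o_p(1)$, where $j_i$ is the mark $j_k$ of cluster $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $v=b-\beta_0$. The indicators $I\{e_i(b)\le t\}$, multiplied by $1$, $Z_i$, $\Delta_i$ or $\Delta_iZ_i$, form Vapnik--Chervonenkis classes. Their sums are therefore within $O_p(n^{1/2})$ of their means, uniformly in $(b,t)$. The expectations of the summands are Lipschitz in $(b,t)$. Since $Y$ has a conditional density, almost surely at most $p+1$ residuals coincide at any $b$, so tie breaking changes these sums by $O(1)$.

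(a) The first three claims follow from these facts and the continuity of the product-limit map. A failure below $t_1$ has Kaplan--Meier mass $O(1/n)$. The average of $\Delta_i\epsilon_i^4$ converges to a finite limit, and no residual exceeds $\tau+|v|$. Let $t_1\uparrow\tau$. It follows that the first two moments of the Kaplan--Meier law beyond $t$ differ by a uniformly small amount from those of $\min(\epsilon,\tau)$ given $\epsilon>t$. This gives the claim for $\hat r_m$. With the law of large numbers it gives the claim for $m_n$.

(b) Put $y_b(t)=P\{e(b)\ge t\}$ and $\bar z_b(t)=E\{Z\mid e(b)\ge t\}$, with $\bar z_b=0$ where $y_b=0$. Let
\[
\ell_b(t)=E\big[\Delta I\{e(b)\le t\}\{Z-\bar z_b(e(b))\}\big].
\]
The empirical bounds give $|\bar Z_m-\bar z_b(e_m)|\le O_p(n^{1/2})/n_m$. On $\{y_b\ge n^{-1/2}\}$, the variation of $\bar z_b$ is $O(\log n)$, because $|\dif\bar z_b|\lesssim|\dif y_b|/y_b$. Only $O_p(n^{1/2})$ observations lie outside this set. Integration by parts now gives, uniformly in $b$ and $m$,
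\begin{equation}\label{lr}
\sum_{l\le m}D_l=n\ell_b(e_m)+O_p(n^{1/2}\log n).
\end{equation}
Since $Z-\bar z_b(t)$ has mean zero on the risk set,
\[
\ell_b'(t)=E\big[\{Z-\bar z_b(t)\}\{\lambda(t+x^\top v)-\lambda(t)\}S(t+x^\top v)I(c\ge t+x^\top v)\big]=\Theta_b(t)v .
\]
By A3, the matrix $\Theta_b$ can be taken to satisfy $|\Theta_b(t)|\lesssim e^{\theta t}I(t\le\tau+1)$ and $\Theta_b\to\lambda'S\Gamma$ almost everywhere as $v\to0$.

The weights $\hat S_m/\hat S_l$ in $Q_m$ are monotone in $l$ and at most one. By Abel summation and (\ref{lr}), we may replace $D_l$ in $Q_m$ by $n\{\ell_b(e_l)-\ell_b(e_{l-1})\}$, with $e_0=-\infty$, at a cost of $O_p(n^{1/2}\log n)$. In particular
\begin{equation}\label{Qb}
\max_m|Q_m|\lesssim n|v|+O_p(n^{1/2}\log n).
\end{equation}
With probability tending to one, all failure residuals exceed $-\log^2n$. Also $Q_m=0$ before the first failure. The first form of (\ref{rank}), part (a) and dominated convergence yield
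\[
\cU(b)=-n\Big\{\int_{-\infty}^\tau r\lambda'S\Gamma\,\dif t+\text{small}\Big\}v+O_p(n^{1/2}\log^3n).
\]
Now $(F+rf)'=r\lambda'S$. By (\ref{gam}), the integral equals $E\{(F+rf)(c)H\}$. Since $W_n-W$ is small, (b) follows.

(c) Let $q_l=\hat S_{l-1}-\hat S_l$ and $\tilde x_m=\sum_{l>m}q_lx_l/\hat S_m$. By (\ref{rank}), the derivative of $\cU$ is $-\sum_{m<n}D_m(x_m-\tilde x_m)^\top$. Its terms are bounded, so those with $e_m>t_1$ contribute an arbitrarily small multiple of $n$ when $t_1$ is near $\tau$. By (a) and (\ref{gam}),
\[
n^{-1}\sum_mD_mx_m^\top\to\int\Gamma\,\dif F=E\{F(c)H\}
\]
uniformly on $B_n$. Interchanging sums and using $\sum_lq_l=1$ gives
\[
\Big|\sum_{e_m\le t_1}D_m\tilde x_m^\top\Big|\le\max_{e_m\le t_1}|Q_m|/\hat S_m=o_p(n).
\]
The imputation laws are supported on $[-\log^2n,\tau+1]$, so the derivative of $W_n$ is $O(\log^2n)$. It multiplies terms $\cU=O_p(n^{1/2}\log^4n)$ and is negligible.

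(d) By Lemma~\ref{l1}, an exchange changes $m_n$, and hence $W_n$, by $O(N^{-2}\log^4n)$. Combine this with (\ref{jump}), (\ref{Qb}) and $\hat r\lesssim1+|\epsilon_l|$ to obtain (\ref{jb}). For $c_i\le t_1$ we have $N\gtrsim n$, and (a) identifies the leading term of (\ref{jump}).
\end{proof}

\subsection{Expansion Around a Fixed Point}

For any $b$, put $\xi_{n,b}(u)=n\{U_n(b+n^{-2}u)-U_n(b)\}$. In each margin, for each censored $i$ and each failure $l$, put $d_{il}=e_l(b)-e_i(b)$. Let $\Pi_{n,b}$ consist of all the points $(n^2d_{il},\,x_l-x_i,\,j_i)$.

\begin{lem}\label{l3}
Assume A1--A4. Fix $h\in\R^p$ and let $b=\beta_0+n^{-1/2}h$. Under admissible laws:
\begin{enumerate}[(a)]
\item $\xi_{n,b}-\xi_{\Pi_{n,b}}\to0$ in probability, uniformly on bounded sets;
\item for every $\eta>0$ there is $\delta>0$, free of $h$ and of the laws, such that $|\xi_{n,b}(u)+Au|\le\eta|u|+O_p(1)$ uniformly over $b+n^{-2}u\in B$.
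\end{enumerate}
\end{lem}

\begin{proof}
Move along the segment from $b$ to $b+v\in B_n$, and carry out each change of order by adjacent exchanges of tied observations. Each pair of opposite status is exchanged at most once. Lemma~\ref{l2}(c) gives
\begin{equation}\label{path}
U_n(b+v)-U_n(b)=-nA_0v+o_p(n)|v|+\sum J_{il}\,\chi_{il}(v).
\end{equation}
Here $\chi_{il}(v)=I\{(x_l-x_i)^\top v\ge d_{il}\}-I(0\ge d_{il})$, $J_{il}$ is the jump at the exchange, and the sum runs over all margins. We treat one margin at a time and take $t_1\in(\tau-1,\tau)$.

For $\rho\le2\rho_n$, call a pair with $i$ censored and $l$ a failure \emph{$\rho$-close} if $|d_{il}|\le3\rho$. Only such pairs contribute when $|v|\le\rho$, and they satisfy $|\epsilon_l-c_i|\le8\rho_n$. Given either cluster, the probability of being $\rho$-close is $O(\rho)$, by A2 and A3.

Take $\rho=Rn^{-2}$. The sum of $1+|\epsilon_l|$ over close pairs has mean $O(R)$. The expected number of close pairs with $c_i>t_1$ is $O\{RG(t_1)\}$. Lemma~\ref{l2}(d), with $t_1\uparrow\tau$, proves (a). It also shows that $\xi_{n,b}=O_p(1)$ on bounded sets.

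For (b), consider the $O(\log n)$ scales $\rho=2^{1-m}\rho_n\ge Rn^{-2}$, $m\ge0$. Suppose that a kernel $k=k_{il}$ satisfies
\begin{equation}\label{kern}
E|k|^{3/2}\lesssim\rho,\qquad E|E(k\mid i)|^{3/2}+E|E(k\mid l)|^{3/2}\lesssim\rho^{3/2},
\end{equation}
where conditioning is on the whole cluster. For martingale differences $\zeta_i$, von Bahr and Esseen (1965) give $E|\sum\zeta_i|^{3/2}\le2\sum E|\zeta_i|^{3/2}$. Apply this to the Hoeffding decomposition, twice for the degenerate part. We obtain
\begin{equation}\label{vbe}
E\Big|\frac1{n^2\rho}\sum_{i\ne l}(k_{il}-Ek)\Big|^{3/2}\lesssim(n^2\rho)^{-1/2}+n^{-1/2}.
\end{equation}
The right side sums over the scales to $O(R^{-1/2})+o(1)$.

\emph{Pairs with $c_i\le t_1$.} Let $k^v=(1-\Delta_i)\Delta_lI(c_i\le t_1)j_i\chi_{il}(v)$. For $|v|\le\rho$, it is dominated by a multiple of $(1+|\epsilon_l|)I(\rho\text{-close})$. This envelope has mean $O(\rho)$ and satisfies (\ref{kern}). Integrating first over $\epsilon_l$ gives, uniformly in $|v|\le2\rho_n$,
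\begin{align*}
Ek^v&=E\{(Sf)(c_i)\,I(c_i\le t_1,\ c_l>c_i)\,j_i(x_l-x_i)^\top\}v+o(|v|)\\
&=-E\{(rf)(c)\,H\,I(c\le t_1)\}v+o(|v|).
\end{align*}
Take a net of mesh $\eta'\rho$ in $\{|v|\le\rho\}$; its size does not depend on $\rho$. If $v'$ is the net point nearest to $v$, then
\[
|\chi_{il}(v)-\chi_{il}(v')|\le I\{|d_{il}-(x_l-x_i)^\top v'|\le2\eta'\rho\}.
\]
Weighted by $|j_i|$, this kernel has mean $O(\eta'\rho)$ and satisfies (\ref{kern}). Apply (\ref{vbe}) to these finitely many kernels and to the envelope, and use Lemma~\ref{l2}(d). For any $\eta''>0$, with probability $1-O(R^{-1/2})-o(1)$, these pairs contribute $-nE\{(rf)(c)HI(c\le t_1)\}v$ to (\ref{path}) with error at most $\eta''n\rho$, for all scales and all $|v|\le\rho$.

\emph{Pairs with $c_i>t_1$ and a flat failure.} Call $t$ \emph{flat} if $G(t-20\rho_n)\le2G(t+20\rho_n)$, and \emph{steep} otherwise. Classify a failure $l$ by $\epsilon_l$. In a close pair with $l$ flat, $c_l\ge c_i-8\rho_n$ and $G(c_i-8\rho_n)\le2G(c_i)$. Hence
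\begin{equation}\label{flat}
P(\rho\text{-close},\ l\text{ flat}\mid i)\lesssim\rho\,G(c_i).
\end{equation}
Note that $G(c_i)$ is uniform on $(0,1)$. The expected number of such pairs with $\rho=2\rho_n$ and $G(c_i)<n^{-0.9}$ is thus $O(n^{0.2}\rho_n)=o(1)$, and we may ignore them.

For the other pairs, the risk set at any exchange in $B_n$ contains every observation whose residual at $\beta_0$ exceeds $\epsilon_l+2\rho_n$. Chebyshev's inequality at dyadic levels of $G$ shows that, with probability tending to one, $N\gtrsim nG(c_i)$ for all of them. By (\ref{jb}),
\[
|J_{il}|\lesssim\{nG(c_i)\}^{-1}+n^{0.51}\{nG(c_i)\}^{-2},
\]
with a constant free of $t_1$. By (\ref{flat}), the second term sums over these pairs to a variable with mean $O(n^{0.51}\rho\log n)$. Markov's inequality makes it $o_p(n\rho)$ simultaneously over the scales.

For the first term, use $k=I(\rho\text{-close},\ l\text{ flat},\ c_i>t_1)/G(c_i)$. By (\ref{flat}),
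\[
Ek\lesssim\rho\,G(t_1),\qquad E(k\mid i)\lesssim\rho,\qquad Ek^{3/2}\lesssim\rho\,E\{G(c_i)^{-1/2}\}\lesssim\rho .
\]
By flatness, $E(k\mid l)\lesssim\rho/G(\epsilon_l)$, and so $E\{E(k\mid l)^{3/2}\}\lesssim\rho^{1/2}Ek^{3/2}$. Thus (\ref{kern}) holds. With probability $1-O(R^{-1/2})-o(1)$, these pairs contribute $O\{n\rho\,G(t_1)\}$ at all scales.

\emph{Pairs with a steep failure.} With probability tending to one, no failure has $G(\epsilon_l)<n^{-2}$. Among steep points with $G\ge n^{-2}$, a $40\rho_n$-separated set has $O(\log n)$ elements, because each element halves $G$. These steep points therefore have Lebesgue measure $O(\rho_n\log n)$. At a steep point $G\lesssim\rho_n$, because $G$ is Lipschitz. The expected number of failures at these points is consequently $O(n\rho_n^2\log n)=O(\log^9n)$.

We show that their risk sets stay large throughout $B_n$. Partition the unit ball into $O(\varsigma^{-p})$ sets $V$ of diameter at most $\varsigma=\log^{-10}n$. Choose $t_V$ with $P(x\in V,c\ge t_V)=n^{-0.55}$, taking $t_V=-\infty$ if $P(x\in V)\le n^{-0.55}$. Call an observation with $x\in V$ \emph{exposed} if $c\ge t_V-\varsigma\rho_n$. By A2 and the independence of $\epsilon$ from $(x,c)$, the expected number of exposed steep failures is
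\[
O\{n\rho_n\log n\,(\varsigma^{-p}n^{-0.55}+\varsigma\rho_n)\}=o(1).
\]
Throughout $B_n$, an unexposed failure with $x\in V$ precedes all observations with $x\in V$ and $e(\beta_0)\ge t_V$. Their expected number is at least $S(\tau)n^{0.45}$. By Chebyshev's inequality, with probability tending to one there are at least $n^{0.4}$ of them for every $V$ with $t_V$ finite. Then (\ref{jb}) gives $|J_{il}|\le n^{-1/4}$ for all steep failures. The expected number of $\rho$-close pairs involving them is $O(n\rho\log^9n)$. Their contribution is $o_p(n\rho)$ simultaneously over the scales.

Choose $t_1$ near $\tau$, then $\eta''$ small, then $R$ large. For each $v$ use the scale with $\rho/2<|v|\le\rho$. The three cases and (\ref{path}) give $|U_n(b+v)-U_n(b)+nAv|\le\eta n|v|$ for all $|v|\ge Rn^{-2}$ with $b+v\in B_n$, with limiting probability as near one as desired. Smaller $v$ were treated in (a). For $b+v\in B\setminus B_n$, apply Lemma~\ref{l2}(b) at $b$ and at $b+v$. Its remainder is $o_p(n\rho_n)$, and the choice of $\delta$ depends only on $\omega$.
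\end{proof}

\begin{lem}\label{l4}
Assume A1--A4 and let $b=\beta_0+n^{-1/2}h$. Under $P$, the pair $(n^{-1/2}U_n(b),\Pi_{n,b})$ converges in law to an independent pair consisting of an $N(-Ah,\Phi)$ vector and the Poisson process $\Pi$.
\end{lem}

\begin{proof}
At $\beta_0$ and in one margin, $\sum_{e_l\le t}D_l$ is the log-rank martingale. Its expected predictable variation is $O\{nF(t)\}$. Put $Q(t)=Q_m$ on $[e_m,e_{m+1})$ and $Q(t)=0$ elsewhere. Abel summation and Doob's inequality give $E|Q(t)|^2\lesssim nF(t)$.

At a failure, $\hat S_l=\hat S_{l-1}(1-1/n_l)$ is the value of a predictable process. Hence Lemma~\ref{l2}(a) and Lenglart's inequality give, for each $t<\tau$,
\[
Q(t)=-S(t)\sum_i\int_{-\infty}^t\frac{Z_i-\bar z(s)}{S(s)}\dif M_i(s)+o_p(n^{1/2}).
\]
The displayed sum satisfies the same second moment bound, and $\int_{-\infty}^\tau F^{1/2}\dif t<\infty$. We may therefore integrate over $t$. By (\ref{rank}), $U_n(\beta_0)=\sum_i\psi_i+o_p(n^{1/2})$. Lemma~\ref{l3}(b), with base point $\beta_0$, then gives $n^{-1/2}U_n(b)=n^{-1/2}\sum_i\psi_i-Ah+o_p(1)$.

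Silverman and Brown (1978) proved the following for symmetric indicators $I_{il}$ of pairs from an independent and identically distributed sample. If $\binom n2EI_{12}\to\mu$ and $n^3E(I_{12}I_{13})\to0$, then $\sum_{i<l}I_{il}$ is asymptotically Poisson with mean $\mu$.

Let $I_{il}$ indicate that clusters $i$ and $l$ contribute a point to a given Borel subset of a strip $|s|\le R$. Integrating over the error of the failure shows that the expected number of points converges to the $(\dif s\times\nu)$-measure of that set. Given cluster 1, each of $I_{12}$ and $I_{13}$ has mean $O(n^{-2})$, so $E(I_{12}I_{13})=O(n^{-4})$. Two points from one pair of clusters confine two different error coordinates to intervals of length $O(n^{-2})$. By A3 this has probability $O(n^{-4})$. Thus means and void probabilities converge to those of $\Pi$. Since $\Pi$ is simple, $\Pi_{n,b}$ converges in law to $\Pi$.

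For independence, multiply the law of each cluster by $1+n^{-1/2}t^\top\psi^*$, where $\psi^*$ is bounded and centered. Pair probabilities change by a factor $1+o(1)$, so the Poisson limit is unchanged. By Le Cam's third lemma, any joint limit $(\zeta,\Pi)$ of $(n^{-1/2}\sum_i\psi_i^*,\Pi_{n,b})$ satisfies $E\{\Psi(\Pi)e^{t^\top\zeta}\}=E\Psi(\Pi)\,Ee^{t^\top\zeta}$ for all $t$ and all bounded continuous $\Psi$. Hence $\zeta$ and $\Pi$ are independent. Approximate $\psi$ by $\psi^*$ in mean square.
\end{proof}

The next lemma is a local limit theorem on the scale $U_n\asymp n^{-1}$. Write $\phi_\Phi$ for the $N(0,\Phi)$ density.

\begin{lem}\label{l5}
Assume A1--A4 and let $b=\beta_0+n^{-1/2}h$. Then $\Phi$ is nonsingular, and there are events $E_n$ such that
\[
\alpha_n(h)=n^{3p/2}E[\phi\{nU_n(b)\}I(E_n)]\to\phi_\Phi(Ah).
\]
The laws $P_{n,h}$ with $P$-densities proportional to $\phi\{nU_n(b)\}I(E_n)$ are admissible. Under them, $(nU_n(b),\Pi_{n,b})$ converges in law to $(y,\Pi)$, with $y$ standard normal and independent of the Poisson process $\Pi$.
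\end{lem}

\begin{proof}
Here $e_i$ and $\Delta_i$ denote $K$-vectors. Let $\mathcal E$ be the $\sigma$-field generated by all $(e_i(b),\Delta_i)$. Given $\mathcal E$, the clusters are independent. The quantities $W_n(b)$, $\hat e_i(b)$ and $\bar e=n^{-1}\sum_i\hat e_i(b)$ are $\mathcal E$-measurable. Thus
\[
U_n(b)=\sum_iX_i^\top W_n(b)\{\hat e_i(b)-\bar e\}
\]
is a sum of conditionally independent vectors.

Choose $t_0$ so low that the law $\mu$ of $X$ given $\min_kc_k>t_0+1$ retains the nondegeneracy in A1. Call a cluster \emph{early} if it is fully uncensored and $e_i(b)\in[t_0-1,t_0]^K$. The density of $\epsilon$ is bounded above and below on compact sets. So the subdensity of early residuals is bounded above and below on this cube. By Bayes' formula, the conditional law of $X_i$ in an early cluster is at least $\kappa\mu$.

For suitable $\kappa$, let $E_n\in\mathcal E$ be the event that:
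\begin{enumerate}[(i)]
\item $|W_n(b)-W|\le\kappa$;
\item at most $n^{1/2}$ clusters take part in points of $\Pi_{n,b}$ with $|s|\le\log n$;
\item for all $a\in\R^K$ with $|a|\le n^2$ and all real $\vartheta$, each block contains at least $\kappa n$ early clusters with $\mathrm{dist}\{a^\top e_i(b)+\vartheta,2\pi\mathbb Z\}\ge\kappa\min(1,|a|)$.
\end{enumerate}
Then $P(E_n)\to1$. For (i) use Lemma~\ref{l2}, and for (ii) use Markov's inequality. For (iii), the part of the cube where the distance is below $2\kappa\min(1,|a|)$ has volume $O(\kappa)$; integrate along the coordinate in which $|a_k|$ is largest. If $|a|\le1$, this part is a union of boundedly many slabs, and the uniform law of large numbers applies. If $1\le|a|\le n^2$, apply Hoeffding's inequality on a grid of small fixed mesh in $(a,\vartheta\bmod2\pi)$. The grid has polynomial size.

Let $\mathcal F$ be generated by $\mathcal E$, the clusters outside one block, and the clusters in (ii). Let $\varphi_i(z)$ be the conditional characteristic function of the $i$th term of $n^{-1/2}U_n(b)$. Take $X',X''$ independent with law $\mu$, and put $a=n^{-1/2}W_n(b)(X'-X'')z$. For an early cluster,
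\[
1-|\varphi_i(z)|^2\gtrsim E_{X',X''}\big[1-\cos\{a^\top(e_i(b)-\bar e)\}\big].
\]
Sum over the early clusters not fixed by $\mathcal F$, using (ii) and (iii). By (i) and the choice of $\mu$, $E\min(1,|a|^2)\gtrsim\min(1,|z|^2/n)$. Since $|\varphi|\le\exp\{-(1-|\varphi|^2)/2\}$, we obtain on $E_n$
\begin{equation}\label{cf}
\big|E\{\exp(\ii n^{-1/2}z^\top U_n(b))\mid\mathcal F\}\big|\le\exp\{-\kappa\min(|z|^2,n)\},\qquad |z|\le n^2 .
\end{equation}
With Lemma~\ref{l4}, this shows that $\Phi$ is nonsingular.

Write $U=U_n(b)$. For bounded $\mathcal F$-measurable $\Psi$ and fixed $t\in\R^p$, Fourier inversion of $\phi$ gives
\[
n^{3p/2}E\{\phi(nU)e^{\ii nt^\top U}\Psi I(E_n)\}
=\frac1{(2\pi)^p}\int e^{-|n^{-3/2}z-t|^2/2}E\{e^{\ii n^{-1/2}z^\top U}\Psi I(E_n)\}\dif z .
\]
Use (\ref{cf}) for $|z|\le n^2$ and the Gaussian factor for $|z|>n^2$. The region $|z|>n^{1/2}$ contributes $o(1)E|\Psi|$. Elsewhere the integrand is at most $e^{-\kappa|z|^2}E|\Psi|$.

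First let $\Psi$ be a bounded continuous function of the points of $\Pi_{n,b}$ in a fixed strip. For large $n$ it is $\mathcal F$-measurable. By Lemma~\ref{l4} and dominated convergence, the right side tends to $e^{-|t|^2/2}\phi_\Phi(Ah)E\Psi(\Pi)$. This proves both convergence claims. Next take $t=0$ and let $\Psi\ge0$ depend only on the clusters outside the block. The right side is then $O(E\Psi)$, which proves admissibility.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

We may assume that $\eta$ is below the least singular value of $A$. Write $\xi=\xi_\Pi$, with $\Pi$ Poisson. The definitions give $\int|j|\,\dif\nu<\infty$ and $\int ja^\top\dif\nu=A_0-A$.

Along each ray, $\xi$ is a compound Poisson process with drift and obeys the strong law. Let $\vartheta,\vartheta'$ be unit vectors with $|\vartheta-\vartheta'|\le\eta'$. The jump parts of $\xi(t\vartheta)$ and $\xi(t\vartheta')$ differ by at most $\sum|j|\,I(|s-ta^\top\vartheta'|\le2\eta't)$, which is eventually $O(\eta't)$ by the same strong law. A finite net of directions gives
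\begin{equation}\label{slln}
|\xi(u)+Au|=o(|u|)\quad\text{as }|u|\to\infty,\text{ almost surely.}
\end{equation}
In particular $0<\mathcal I(y,\Pi)<\infty$.

We show that the total mass $|\Q|$ is at least one. Put $\omega(u,y)=\phi\{y+\xi(u)\}/\mathcal I(y,\Pi)$, so that $\int\omega\,\dif u=1$. Substitute $y'=y+\xi(u)$ and use stationarity of increments. This gives $E\int\omega(u,y)\dif y=|\det A|\,|\Q|$ for every $u$.

Let $y=Ax$ with $|x|\le R$, and let $R\to\infty$. By (\ref{slln}), integration over the unit ball about $x$ gives $\mathcal I(y,\Pi)\ge\exp\{-o(R^2)\}$. For fixed $\eta'>0$, the region $|u|>(1+\eta')R$ contributes at most $\exp(-\kappa R^2)$ to $\mathcal I(y,\Pi)$. Both bounds are uniform in $x$. Hence $\int_{|u|\le(1+\eta')R}\omega(u,Ax)\dif u\to1$ uniformly, almost surely. Integrate over $|x|\le R$, take expectations and divide by the volume. We obtain $1\le(1+\eta')^p|\Q|$, so $|\Q|\ge1$.

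Now put $\Xi_n(b)=(n^{1/2}(b-\beta_0),\,nU_n(b),\,\Pi_{n,b})$ and $\mathcal I_n=n^{2p}\int_B\phi\{nU_n(b')\}\dif b'$. For any $b$, $\mathcal I_n$ is the integral of $\phi\{nU_n(b)+\xi_{n,b}(u)\}$ over $b+n^{-2}u\in B$. Take $b=\beta_0+n^{-1/2}h$. Under $P_{n,h}$, Lemmas~\ref{l3} and~\ref{l5} show that $(nU_n(b),\Pi_{n,b},\mathcal I_n)$ converges in law to $(y,\Pi,\mathcal I(y,\Pi))$. Here Lemma~\ref{l3}(a) handles bounded $u$, and Lemma~\ref{l3}(b) gives a Gaussian bound for the rest.

For continuous $\Psi$ with $0\le\Psi\le1$, the definition of $\tb$ gives
\[
E\Psi\{\Xi_n(\tb)\}=n^{2p}\int_BE\Big[\frac{\phi\{nU_n(b)\}\Psi\{\Xi_n(b)\}}{\mathcal I_n}\Big]\dif b
\ge\int\alpha_n(h)\,E_{n,h}\Big[\frac{\Psi\{\Xi_n(b)\}}{\mathcal I_n}\Big]\dif h ,
\]
where the last integral is over $|h|\le\delta n^{1/2}$. By Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_nE\Psi\{\Xi_n(\tb)\}\ge\iint\Psi(h,y,\Pi)\,|\det A|\,\phi_\Phi(Ah)\,\dif h\,\Q(\dif y,\dif\Pi).
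\end{equation}
Taking $\Psi=1$ gives $|\Q|=1$. Applying (\ref{fatou}) to both $\Psi$ and $1-\Psi$ then gives weak convergence. This proves (a) and the first claim of (b), with $\Pi_n=\Pi_{n,\tb}$.

Finally, suppose that a property of $b$ and the data has $P_{n,h}$-probability tending to one for each $h$. The same calculation, with its indicator in place of $\Psi$, shows that it holds at $\tb$ with probability tending to one. Applied to Lemma~\ref{l3}(a), this completes (b). Applied to the event that the $O_p(1)$ term in Lemma~\ref{l3}(b) is at most $R_n$, for an arbitrary sequence $R_n\to\infty$, it proves (c). \qed

\subsection{Proof of Theorem~\ref{t2}}

The \emph{pattern} of $u$ is the family of indicators $I(a^\top u\ge s)$, and a \emph{cell} is a set of points with one pattern. Cells are convex. By Lemmas~\ref{l1} and~\ref{l2}(c), on bounded sets the function $w_n(u)+A_0u$ has Lipschitz constant $o_p(1)$ on each cell of $\Pi_n$.

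It suffices to argue along subsequences. By Skorokhod's representation, we may assume that almost surely $(w_n(0),\Pi_n)\to(y,\Pi)$, the error terms above tend to zero, and the $O_p(1)$ term in Theorem~\ref{t1}(c) stays bounded. Put $w=y+\xi_\Pi$. By Theorem~\ref{t1}(c) and (\ref{slln}), all points where $|w_n|\le1$ or $|w|\le1$ lie in a bounded ball. Only finitely many points of $\Pi$ affect this ball, and those with $a=0$ can be ignored.

Each pattern $\sigma$ of the remaining hyperplanes defines an affine function through (\ref{field}), with a single zero $u_\sigma$. For almost every $y$, no $u_\sigma$ lies on one of these hyperplanes. By (\ref{Q}), this holds $\Q$-almost surely.

If $w_n(u_n)\to0$ along points of pattern $\sigma$, then $u_n\to u_\sigma$. So $u_\sigma$ has pattern $\sigma$ and is a zero of $w$. Conversely, a small closed ball about a zero of $w$ eventually lies in one cell of $\Pi_n$. On that ball $u\mapsto u+A_0^{-1}w_n(u)$ is a contraction into the ball, so $w_n$ has exactly one zero there. Hence $\cN_n=\cN$ eventually. The argument also shows that
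\begin{equation}\label{gap}
\cN=0\quad\text{implies}\quad\liminf_n\inf_{b\in B}|nU_n(b)|>0 .
\end{equation}

The field $\xi$ has derivative $-A_0$ on each open cell. The change of variables $y=-\xi(u)$, cell by cell, gives
\[
E(\cN)=\frac{|\det A_0|}{|\det A|}\int E\Big[\frac{\phi\{\xi(0)-\xi(u)\}}{\int\phi\{\xi(v)-\xi(u)\}\dif v}\Big]\dif u
=\frac{|\det A_0|}{|\det A|}\int E\Big[\frac{\phi\{\xi(-u)\}}{\int\phi\{\xi(v)\}\dif v}\Big]\dif u .
\]
The inner expectations are under the Poisson law, and the second equality is stationarity of increments. The last integral equals one.

If $W$ is diagonal, each $H_k$ is positive semidefinite, and $\Sigma$ is positive definite by A1. The weights $F_k(c_k)$ and $r_k(c_k)f_k(c_k)$ are almost surely positive. Thus $A_0$ and $A-A_0$ are positive definite, and $0<\det A_0<\det A$. Finally, $0<\Q(\cN\ge1)\le E(\cN)$. \qed

\subsection{Proof of Theorem~\ref{t3}}

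We first prove a deterministic result. Let $D$ be a $p\times p$ matrix with spectral radius below one. Take finitely many hyperplanes $\{a^\top u=s\}$ with $a\ne0$, and a vector $v_\sigma$ for each pattern $\sigma$. A pattern is \emph{allowed} at $u$ if it is correct for every hyperplane not containing $u$. A \emph{path} is a sequence
\[
u_{t+1}=Du_t+v_{\sigma_t}+y,\qquad\sigma_t\text{ allowed at }u_t .
\]
Its \emph{itinerary} is the sequence of patterns.

\begin{lem}\label{l6}
For every compact set $\mathcal K$ and almost every $y$, there is $t$ such that the endpoints of the paths of length $t$ in $\mathcal K$ are bounded away from the hyperplanes.
\end{lem}

\begin{proof}
Put $\vartheta=(I-D)^{-1}y$ and $x=u-\vartheta$. Then $x_{t+1}=Dx_t+v_{\sigma_t}$, and the hyperplanes become $a^\top x=s-a^\top\vartheta$.

Suppose that a path hits one hyperplane at the times $t,t+d,\dots,t+pd$. Let $\sum_l\alpha_lz^l$ be the characteristic polynomial of $D^d$. By the Cayley--Hamilton theorem, $\sum_l\alpha_lx_{t+ld}$ depends only on $d$ and the intervening patterns. Hence $(s-a^\top\vartheta)\sum_l\alpha_l$ lies in a fixed countable set. Since $\sum_l\alpha_l=\det(I-D^d)\ne0$, this happens only for a null set of $\vartheta$.

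Fix $\vartheta_0$ outside this null set. Choose $\varrho<1$ with $|D^t|\lesssim\varrho^t$, and $\eta>0$ with $2^\eta\varrho<1$. By the theorem of Szemer\'edi (1975), a subset of $\{1,\dots,m\}$ with no arithmetic progression of length $p+1$ has $o(m)$ elements. So for some $m$, every path of length $m$ at $\vartheta_0$ has at most $\eta m$ hits, counted over all hyperplanes. Itineraries branch only at hits, with one binary choice for each hit. Each starting point thus has at most $2^{\eta m}$ itineraries of length $m$.

The set of $(x,\vartheta)$ admitting a given itinerary is closed. Near $(x,\vartheta_0)$, therefore, only itineraries of $(x,\vartheta_0)$ occur. Enlarge $\mathcal K$ to allow for the translation by $\vartheta$. By compactness there is $\varepsilon>0$ with this property: the points of any subset of $\mathcal K$ of diameter at most $\varepsilon$, over all $|\vartheta-\vartheta_0|<\varepsilon$, have at most $2^{\eta m}$ itineraries of length $m$ in total.

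An itinerary of length $t$ determines $x_t$ to within $O(\varrho^t)$, whatever $\vartheta$ and $x_0\in\mathcal K$ may be. For large $t$ it can thus be extended by $m$ steps in at most $2^{\eta m}$ ways. The paths in $\mathcal K$, over all these $\vartheta$, consequently have $O(2^{\eta t})$ itineraries of length $t$. For each itinerary, the endpoint can lie on a hyperplane only if $\vartheta$ is in one of finitely many slabs of width $O(\varrho^t)$. The union of these slabs has measure $O(2^{\eta t}\varrho^t)\to0$ in the $\varepsilon$-ball.

So for almost every $\vartheta$ in that ball, there is $t$ such that no path of length $t$ in $\mathcal K$ ends on a hyperplane. The set of endpoints is compact, so it is at positive distance from them. Countably many such balls cover almost every $\vartheta$.
\end{proof}

The spectral condition implies A5. In the variable $u$, the iteration is
\[
\mathcal T_n(u)=u+\gamma\Sigma_n(\tb+n^{-2}u)^{-1}w_n(u).
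\]
Take a norm $\|\cdot\|$ in which $I-\gamma\Sigma^{-1}A$ is a contraction. For small $\eta$ and $\delta$, Theorem~\ref{t1}(c) and Lemma~\ref{l2}(a) give
\[
\|\mathcal T_n(u)\|\le\varrho\|u\|+O_p(1)
\]
throughout $B$, for some $\varrho<1$. If $\delta'$ is small enough, all orbits therefore stay in $B$. They start at $\|u\|=O(n^2)$, so after $O(\log n)$ steps they enter an invariant ball of radius $O_p(1)$. This proves (a).

Use the almost sure representation from the proof of Theorem~\ref{t2}. There is then a closed ball $\mathcal K$ of integer radius that is invariant and absorbing for all large $n$. Given $\Pi$, apply Lemma~\ref{l6} to all balls of integer radius, with $D=I-\gamma\Sigma^{-1}A_0$ and translation $\gamma\Sigma^{-1}y$. Its conclusion holds $\Q$-almost surely; let $t$ be the length it gives for $\mathcal K$.

Every limit of orbit segments of $\mathcal T_n$ of length $t$ in $\mathcal K$ is a path. Hence, for some $\varepsilon_1>0$ and all large $n$, the forward invariant set $\mathcal T_n^t(\mathcal K)$ is at distance at least $3\varepsilon_1$ from the hyperplanes of $\Pi_n$. We measure this distance in a norm $\|\cdot\|_0$ in which $D$ is a contraction. On each cell, $\mathcal T_n(u)-Du$ has Lipschitz constant $o(1)$; the derivative of $\Sigma_n$ in $u$ is $O(n^{-2}\log^2n)$. So two points of $\mathcal T_n^t(\mathcal K)$ within distance $\varepsilon_1$ share a cell, and $\mathcal T_n$ reduces their distance by a fixed factor $\varrho_0<1$. The same then holds for all their later images.

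Let $R_1$ be the largest size of an $\varepsilon_1$-separated subset of $\mathcal K$. Among $R_1+1$ successive iterates in $\mathcal T_n^t(\mathcal K)$, two are within $\varepsilon_1$, say $u_m$ and $u_{m+q}$. Then $\|u_{m+q+l}-u_{m+l}\|_0\le\varepsilon_1\varrho_0^l$ for all $l$. The orbit thus converges geometrically to a periodic sequence. That sequence avoids the hyperplanes, so it is an orbit of $\mathcal T_n$.

Two distinct periodic points cannot be within $\varepsilon_1$, because their orbits would approach each other. There are therefore at most $R_1$ of them. The bounds $R_1$ and $1/\varepsilon_1$ are almost surely finite and hold for all large $n$. Since the subsequence was arbitrary, (b) and (c) follow.

If $W$ is diagonal, $A$ and $A_0$ are positive definite, so the spectral condition holds for small $\gamma$. If the hazard is nondecreasing, then
\[
r(t)f(t)=\lambda(t)\int_t^\tau S(s)\,\dif s\le\int_t^\tau f(s)\,\dif s\le S(t).
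\]
By (\ref{mats}), the eigenvalues of $\Sigma^{-1}A$ and $\Sigma^{-1}A_0$ then lie in $(0,1]$. \qed

\subsection{Proofs of the Corollaries}

For Corollary~\ref{c1}, Theorem~\ref{t3}(a) shows that the steps are $O_p(n^{-2})$ after $O_p(\log n)$ iterations. So the algorithm stops by then if $n^2t_n\to\infty$. At the stopping point $|U_n|\lesssim nt_n$. By Theorem~\ref{t1}(c), the output is within $O_p(t_n+n^{-2})=o_p(n^{-1/2})$ of $\tb$. If $n^2t_n\to0$, the iterates still stay in $B$. On $\{\cN=0\}$, (\ref{gap}) shows that for large $n$ every step exceeds $t_n$.

For Corollary~\ref{c2}, a censored observation with $X=1$ has $j\ge0$ and $a\le0$. One with $X=0$ has $j\le0$ and $a\ge0$. All jumps of $\xi_\Pi$ are thus downward, and $\xi_\Pi$ is strictly decreasing. Hence $\cN\le1$, and Theorem~\ref{t2} gives its law.

Put $d=1-A_0/\Sigma\in(0,1)$. Near an isolated jump, taken as the origin, the limiting iteration is
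\[
x\mapsto dx+(1-d)x_*-J\,I(x>0),\qquad x\ne0,
\]
where $J>0$ and $x_*$ is a nonconstant affine function of $y$. Suppose that
\[
\frac{Jd^{q-1}}{1-d^q}<x_*<\frac{Jd^{q-2}}{1-d^q}.
\]
Then the points $x_m=x_*-Jd^{m-1}/(1-d^q)$ satisfy $x_1<\dots<x_{q-1}<0<x_q$ and form a cycle of period $q$. It lies within $J/(1-d)$ of the jump.

With positive Poisson probability there is a nonzero jump in $[-1,1]$ with no other within distance $1+J/(1-d)$. Given $\Pi$, the displayed condition holds on an interval of $y$. The density in (\ref{Q}) is positive, so the cycle occurs with positive $\Q$-probability. It avoids the jumps. For large $n$, $\mathcal T_n^q$ is therefore a contraction of a small interval about $x_1$ into itself, and its fixed point gives the required cycle. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aza\"{\i}s, J.-M. and Wschebor, M. (2009). \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley.

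Buckley, J. and James, I. (1979). Linear regression with censored data. \emph{Biometrika} \textbf{66}, 429--436.

Catsigeras, E., Guiraud, P., Meyroneinc, A., and Ugalde, E. (2016). On the asymptotic properties of piecewise contracting maps. \emph{Dynamical Systems} \textbf{31}, 107--135.

Chiou, S. H., Kim, J., and Yan, J. (2012). Semiparametric multivariate accelerated failure time model with generalized estimating equations. arXiv:1204.0285.

Currie, I. D. (1996). A note on Buckley--James estimators for censored data. \emph{Biometrika} \textbf{83}, 912--915.

Gaiv\~ao, J. P. and Pires, B. (2024). Multi-dimensional piecewise contractions are asymptotically periodic. Preprint.

James, I. R. and Smith, P. J. (1984). Consistency results for linear regression with censored data. \emph{The Annals of Statistics} \textbf{12}, 590--600.

Jin, Z., Lin, D. Y., and Ying, Z. (2006). On least-squares regression with censored data. \emph{Biometrika} \textbf{93}, 147--161.

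Kruglikov, B. and Rypdal, M. (2006). Entropy via multiplicity. \emph{Discrete and Continuous Dynamical Systems} \textbf{16}, 395--410.

Lai, T. L. and Ying, Z. (1991). Large sample theory of a modified Buckley--James estimator for regression analysis with censored data. \emph{The Annals of Statistics} \textbf{19}, 1370--1402.

Liang, K.-Y. and Zeger, S. L. (1986). Longitudinal data analysis using generalized linear models. \emph{Biometrika} \textbf{73}, 13--22.

Miller, R. and Halpern, J. (1982). Regression with censored data. \emph{Biometrika} \textbf{69}, 521--531.

Nogueira, A., Pires, B., and Rosales, R. A. (2018). Topological dynamics of piecewise $\lambda$-affine maps. \emph{Ergodic Theory and Dynamical Systems} \textbf{38}, 1876--1893.

Ritov, Y. (1990). Estimation in a linear regression model with censored data. \emph{The Annals of Statistics} \textbf{18}, 303--328.

Satten, G. A., Li, M., Zhao, N., and Strawderman, R. L. (2026). R-estimation with right-censored data. arXiv:2601.06685.

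Silverman, B. and Brown, T. (1978). Short distances, flat triangles and Poisson limits. \emph{Journal of Applied Probability} \textbf{15}, 815--825.

Szemer\'edi, E. (1975). On sets of integers containing no $k$ elements in arithmetic progression. \emph{Acta Arithmetica} \textbf{27}, 199--245.

von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{The Annals of Mathematical Statistics} \textbf{36}, 299--303.

Wang, Y.-G., Zhao, Y., and Fu, L. (2016). The Buckley--James estimator and induced smoothing. \emph{Australian \& New Zealand Journal of Statistics} \textbf{58}, 211--225.

Yu, Q. and Wong, G. Y. C. (2002). How to find all Buckley--James estimates instead of just one? \emph{Journal of Statistical Computation and Simulation} \textbf{72}, 451--460.

\endgroup
\end{document}
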